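\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{d_H}

\begin{document}

\title{\textbf{Covering and Positioning Sequences from Arbitrary Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study how good a code can be when its codewords must be the consecutive windows of a single sequence. First, we show that the shortest covering sequence (De-Bruijn covering code) with window length $n$ and radius $R$ has length $(1+o(1))K_q(n,R)$, where $K_q(n,R)$ is the size of the smallest covering code. This holds over every fixed alphabet and for every $R=o(\sqrt{n/\log n})$. The result is then extended to covering arrays of every dimension. We also show that, for fixed minimum distance, robust positioning sequences come within a constant factor of the largest error-correcting codes. In particular, the optimal redundancy of binary positioning sequences of fixed distance $d$ is $\lfloor (d-1)/2\rfloor\log n+O(1)$.
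\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} length-$n$ windows of a De-Bruijn sequence have two properties: every word is a window, and no two windows are equal. Each property has an approximate version. In a \emph{covering sequence}, every word is within Hamming distance $R$ of a window. In a \emph{robust positioning sequence}, any two windows are at distance at least $d$, so a reader who sees one noisy window can still tell where it is. The windows form a covering code in the first case and an error-correcting code in the second. However, consecutive codewords must overlap in $n-1$ symbols, and the basic question in both areas is how much this requirement costs.

Covering sequences were introduced by Chung and Cooper \cite{ChuCoo04} under the name De-Bruijn covering codes. For fixed $R$ and a prime power $q$, they proved that the shortest length is within a factor $O(\log n)$ of the sphere-covering bound, and Vu \cite{Vu05} extended this to all alphabets. Chee, Etzion, Ta, and Vu \cite{CheEtzTaVu25} came within a small constant factor for binary sequences of radius one and special window lengths, and also studied two-dimensional arrays. The most recent works are those of Ta and Vu \cite{TaVu26}, on sequences of near-optimal length for fixed $q$ and $R$, and of Etzion \cite{Etz26}. To our knowledge, all previous bounds for $R\geq1$ lose at least a constant factor against the best covering code.

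Robust positioning sequences were studied by Kumar and Wei \cite{KumWei92} and by Berkowitz and Kopparty \cite{BerKop16}. Their redundancy for fixed $d$ was reduced by Chee, Dao, Kiah, Ling, and Wei \cite{CheDaoKiaLinWei20} and then by Wei \cite{Wei22}. The constructions in \cite{BerKop16,CheDaoKiaLinWei20,Wei22} are explicit and come with locating algorithms. To our knowledge, for general fixed $d$ the additive gap between the upper and lower bounds on the redundancy has remained unbounded as $n$ grows.

Our starting point is the work of Elishco, Gabrys, Yaakobi, and M\'edard \cite{EliGabYaaMed19} on repeat-free codes, which considers neither problem. They show that forbidding repeated windows, so that every window identifies its own position, costs asymptotically no rate. Their proof applies the Lov\'asz local lemma to pairs of windows, and their encoders join the parts of a word with long runs that occur nowhere else. Marcovich and Yaakobi \cite{MarYaa21} later studied words whose substrings are far apart.

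We use the same principle, that self-location is almost free, but we need it to cost a factor $1+o(1)$ in size. A written marker is too expensive for this. Instead we fix one word $p$ that is far from all its rotations, and we locate an arbitrary word by the rotation of $p$ nearest to it. For almost all words this location survives a small number of errors. Thus \emph{any} code can be made cyclic at a negligible cost, and it remains to join the cycles. For positioning sequences, the joining is done with the run markers and the local lemma argument of \cite{EliGabYaaMed19}. Synchronization by correlation is classical \cite{Mas72}, words far from their rotations were used to build non-linear cyclic codes in \cite{HavLanSchYaa17}, and markers together with a counter appear in \cite{BerKop16}.

We obtain three results. Covering sequences are asymptotically as short as the best covering codes, which settles the asymptotic cost of the overlap requirement in the problem of Chung and Cooper. The same is true of covering arrays in every dimension. Finally, positioning sequences lose at most $d+o(1)$ symbols of redundancy against the best error-correcting codes. All three results accept an arbitrary code as input, so every future improvement for block codes in the stated ranges carries over.

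Section~\ref{sec:pre} gives the definitions and the standard tools. Covering sequences are treated in Section~\ref{sec:cov}, covering arrays in Section~\ref{sec:md}, and positioning sequences in Section~\ref{sec:rps}. Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}\label{sec:pre}
We write $[n]=\{0,\dots,n-1\}$ and fix the alphabet $\Sigma=\Z_q$, where $q\geq2$ is any integer. The Hamming distance is $\dist$, the size of a ball of radius $r$ in $\Sigma^n$ is $V(n,r)$, and $\mu$ is the uniform probability measure on the set of words under discussion. Logarithms are binary unless marked otherwise. Implied constants depend only on $q$ and on the dimension, except in statements where $d$ is declared fixed.

Let $K_q(n,R)$ be the smallest size of a code in $\Sigma^n$ with covering radius at most $R$. Let $A_q(n,d)$ be the largest size of a code in $\Sigma^n$ with minimum distance at least $d$. A \emph{window} of a sequence is a substring of length $n$.

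\begin{definition}
A cyclic sequence is an \textbf{$(n,R)$-covering sequence} if every word of $\Sigma^n$ is within distance $R$ of one of its windows. The smallest length of such a sequence is denoted by $L_q(n,R)$.
\end{definition}

\begin{definition}
A (non-cyclic) sequence is an \textbf{$(n,d)$-positioning sequence} if any two windows that start at different places are at distance at least $d$. The largest number of windows in such a sequence is denoted by $P_q(n,d)$, and $n-\log_qP_q(n,d)$ is the \textbf{optimal redundancy}.
\end{definition}

The definitions give $L_q(n,R)\geq K_q(n,R)$ and $P_q(n,d)\leq A_q(n,d)$.

\begin{example}
The cyclic sequence $001011$ is a binary $(4,1)$-covering sequence of length $6$, whereas $K_2(4,1)=4$. The sequence $0010111001011$ is a $(7,4)$-positioning sequence with $7$ windows, whereas $A_2(7,4)=8$.
\end{example}

We use three standard tools. The first is Chernoff's bound: a binomial variable with mean $E$ is at most $E/2$ with probability at most $e^{-E/8}$. The second is the averaging argument of Bassalygo and Elias: for all $C,\Psi\subseteq\Sigma^n$,
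\begin{equation}\label{eq:avg}
\frac1{q^n}\sum_{v\in\Sigma^n}|(C+v)\cap\Psi|=|C|\,\mu(\Psi).
\end{equation}
Translating a code changes neither its covering radius nor its minimum distance. The third tool is the following form of the local lemma.

\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by at most four members of a family of independent random variables. Suppose that, for every variable, the probabilities of the events that use it sum to at most $1/16$. Then with positive probability none of the events occurs.
\end{lemma}
\begin{IEEEproof}
By \cite[Lemma 5.1.1]{AloSpe00}, it suffices to find $x_A\in[0,1)$ with $\Pr(A)\leq x_A\prod_B(1-x_B)$, where $B$ runs over the other events that share a variable with $A$. For $x_A=2\Pr(A)$ the product is at least $1-2\cdot4/16=1/2$.
\end{IEEEproof}

\section{Length of Covering Sequences}\label{sec:cov}
In this section we prove our first result.

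\begin{theorem}\label{th:cov}
If $R=o(\sqrt{n/\log n})$, then
\[
K_q(n,R)\leq L_q(n,R)\leq\left(1+O\Big((R+\log n)\sqrt{\tfrac{\log n}{n}}\Big)\right)K_q(n,R).
\]
\end{theorem}

The proof has two steps. We first replace an optimal covering code by a union of rotation classes of almost the same size, and we then join the classes into one sequence. The first step is needed again in higher dimensions, so we describe it for a group $G=\Z_{n_1}\times\dots\times\Z_{n_D}$ of large order $N$. Words are functions $x:G\to\Sigma$, and the rotation by $g\in G$ is $(T_gx)(h)=x(h+g)$.

\begin{lemma}\label{lem:p}
There is a word $p$ such that $\dist(p,T_gp)\geq N/12$ for all $g\neq0$.
\end{lemma}
\begin{IEEEproof}
Choose $p$ uniformly. For $g\neq0$, the map $h\mapsto h+g$ has no fixed point, so there are at least $N/3$ disjoint pairs $\{h,h+g\}$. These pairs receive two different symbols independently, each with probability at least $1/2$. Thus $g$ fails with probability at most $e^{-N/48}$, and a union bound finishes the proof.
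\end{IEEEproof}

Fix such a word $p$. For an integer $a$, define
\[
\Omega(a)=\{x:\ \dist(x,T_gp)-\dist(x,p)\geq a\ \text{ for all } g\neq0\}.
\]
These sets have the following properties.
\begin{enumerate}
\item[(A1)] If $x\in\Omega(a)$ and $\dist(x,y)\leq r$, then $y\in\Omega(a-2r)$.
\item[(A2)] Every word has a rotation in $\Omega(0)$.
\item[(A3)] If $x,y\in\Omega(a)$ and $g\neq g'$, then $\dist(T_gx,T_{g'}y)\geq a$.
\end{enumerate}
The first is the triangle inequality. For the second, take the rotation nearest to $p$. For the third, the function $w\mapsto\dist(w,T_{g'}p)-\dist(w,T_gp)$ is at least $a$ at $T_gx$, is at most $-a$ at $T_{g'}y$, and changes by at most $2$ when one symbol changes. From (A2) and (A3) we get
\begin{equation}\label{eq:sandwich}
\mu(\Omega(1))\leq 1/N\leq\mu(\Omega(0)).
\end{equation}
The next lemma shows that a margin in either direction hardly changes the measure.

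\begin{lemma}\label{lem:anchor}
Let $0\leq a=o(\sqrt{N/\log N})$ and $\epsilon=(a+\log N)\sqrt{(\log N)/N}$. Then both $\mu(\Omega(a))$ and $\mu(\Omega(-a))$ equal $(1+O(\epsilon))/N$.
\end{lemma}
\begin{IEEEproof}
We show that for every integer $s$,
\begin{equation}\label{eq:push}
\mu(\Omega(s))\leq e^{O(\epsilon)}\mu(\Omega(s+a+1))+2N^{-2}.
\end{equation}
The lemma follows by taking $s=-a$ and $s=0$ and using \eqref{eq:sandwich}.

Let $\eta=576(a+1+\ln N)/N$. Draw $x$ uniformly, and obtain $x'$ by resetting each symbol $x(h)$ to $p(h)$ independently with probability $\eta$. Fix $g\neq0$. A reset never decreases $\dist(x,T_gp)-\dist(x,p)$, and it increases this difference whenever $x(h)\neq p(h)$ and $(T_gp)(h)\neq p(h)$. By Lemma~\ref{lem:p}, the number of resets of this kind is binomial with mean at least $\eta N/24=24(a+1+\ln N)$. It is therefore smaller than $a+1$ with probability at most $N^{-3}$. A union bound over $g$ gives
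\[
\mu(\Omega(s))\leq\Pr\big(x'\in\Omega(s+a+1)\big)+N^{-2}.
\]
If a word $y$ agrees with $p$ in exactly $j$ positions, then
\[
q^N\Pr(x'=y)=(1+(q-1)\eta)^j(1-\eta)^{N-j}\leq e^{\eta(qj-N)}.
\]
By Hoeffding's inequality, $x'$ agrees with $p$ in more than $N/q+\eta N+\sqrt{N\ln N}$ positions with probability at most $N^{-2}$. For all smaller $j$, the last bound is at most $\exp(q\eta^2N+q\eta\sqrt{N\ln N})=e^{O(\epsilon)}$. This proves \eqref{eq:push}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:cov}]
Take $G=\Z_n$, and write $K=K_q(n,R)$ and $\epsilon=(R+\log n)\sqrt{(\log n)/n}$. By \eqref{eq:avg} and Lemma~\ref{lem:anchor}, there is an optimal covering code $C$ for which $S=C\cap\Omega(-2R)$ satisfies
\[
|S|\leq(1+O(\epsilon))K/n.
\]
The rotations of the words of $S$ cover $\Sigma^n$. Indeed, any word has a rotation $y\in\Omega(0)$. Some $c\in C$ is within distance $R$ of $y$, and $c\in S$ by (A1).

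Let $m=\lceil\log_q(n^3V(n,R))\rceil$. Then $m/n=O(\epsilon)$, and the sphere-covering bound gives $q^{n-m}\leq K/n^3$. For each $c\in S$ choose a uniform rotation independently, and extend it periodically to a word $e_c$ of length $2n-1$. Every rotation of $c$ is a window of $e_c$. Form a directed multigraph on the vertex set $\Sigma^{n-m}$, in which $e_c$ is an edge from its prefix to its suffix.

Let $\delta(y)$ be the out-degree of $y$ minus its in-degree. Each endpoint of $e_c$ is a cyclic substring of $c$ taken at a uniform position, so the two endpoints have the same distribution. Hence $\delta(y)$ is a sum of independent variables of mean zero, and $\sum_y\mathbb{E}[\delta(y)^2]\leq2|S|$. By the Cauchy--Schwarz inequality, some choice of rotations gives
\[
\sum_y|\delta(y)|\leq\sqrt{2|S|q^{n-m}}=O(K/n^2).
\]
Remove maximal trails that start at vertices with $\delta>0$ until the graph is balanced, and then take an Euler tour of each remaining component. This splits the edges into at most $\sum_y|\delta(y)|+q^{n-m}=O(K/n^2)$ trails.

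Write the words $e_c$ of each trail in order, overlapping consecutive words in $n-m$ symbols. A trail with $t$ edges gives a string of length $t(n+m-1)+n-m$. The concatenation of these strings contains every $e_c$, so it is a covering sequence. Its length is at most
\[
|S|(n+m)+O(K/n)=(1+O(\epsilon))K.
\]
\end{IEEEproof}

Kabatyanskii and Panchenko \cite{KabPan88} proved that $K_q(n,1)V(n,1)/q^n\to1$ for every prime power $q$. Krivelevich, Sudakov, and Vu \cite{KriSudVu03} proved that $\limsup_nK_q(n,R)V(n,R)/q^n=O(R\log R)$ for fixed $R\geq2$. We obtain the following.

\begin{corollary}
For every prime power $q$, as $n\to\infty$ through all integers,
\[
L_q(n,1)=(1+o(1))\frac{q^n}{(q-1)n}.
\]
For every $q$ and every fixed $R\geq2$, $\limsup_nL_q(n,R)V(n,R)/q^n=O(R\log R)$.
\end{corollary}

\section{Multidimensional Covering Arrays}\label{sec:md}
In this section the windows are boxes $[n_1]\times\dots\times[n_D]$ of volume $N$, which we identify with $G$. An array is \emph{$R$-covering} if every word on this box is within distance $R$ of one of its windows. Such an array has volume at least $K_q(N,R)$, whether or not windows may wrap around.

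\begin{theorem}\label{th:md}
Fix $q$ and $D$. There is a sequence $\epsilon_N\to0$ with the following property. If $R\leq N^{1/5}$, then every box with side lengths $a_l\geq Nn_l$, $1\leq l\leq D$, and volume at least $(1+\epsilon_N)K_q(N,R)$ carries an $R$-covering array. No wrap-around is needed.
\end{theorem}

Overlaps cannot be arranged by Euler tours in this setting. Instead, we let each codeword generate a large patch, so that the boundary of the patch is negligible. To keep the patch from repeating itself we run a counter in it. Like the position of a word, the value of the counter is read from statistics that every word already has.

A \emph{block} is a set of $b$ positions. For a word $y$ on a block, let $\nu_s(y)$ count the occurrences of the symbol $s$, and define
\[
\Lambda(a)=\{y:\ \nu_0(y)-\nu_s(y)\geq a\ \text{ for all } s\neq0\}.
\]
We write $y+s$ for the word obtained by adding $s$ to every symbol. As before, we have the following properties.
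\begin{enumerate}
\item[(B1)] If $y\in\Lambda(a)$ and $\dist(y,y')\leq r$, then $y'\in\Lambda(a-2r)$.
\item[(B2)] For every $y$ there is an $s\in\Sigma$ with $y-s\in\Lambda(0)$.
\item[(B3)] If $y,y'\in\Lambda(a)$ and $s\neq s'$, then $\dist(y+s,y'+s')\geq a$.
\end{enumerate}
For (B2) take a most frequent symbol, and for (B3) consider the function $\nu_s-\nu_{s'}$. It follows that $\mu(\Lambda(1))\leq1/q\leq\mu(\Lambda(0))$. For $a\geq0$, a word in $\Lambda(-a)\setminus\Lambda(a+1)$ has $|\nu_0-\nu_s|\leq a$ for some $s\neq0$. By the Berry--Esseen theorem this has probability $O((a+1)/\sqrt b)$. Therefore
\begin{equation}\label{eq:lambda}
\mu(\Lambda(\pm a))=\frac1q\left(1+O\Big(\frac{a+1}{\sqrt b}\Big)\right).
\end{equation}

Let $M=q^k$, and choose disjoint blocks $B_{l,j}\subseteq G$ for $1\leq l\leq D$ and $j\in[k]$. For an integer $r$, let $r^{(0)},\dots,r^{(k-1)}$ be the base-$q$ digits of $r\bmod M$, least significant first.

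\begin{definition}
The \textbf{stream} of a word $c$ is the array $X_c:\Z^D\to\Sigma$ defined as follows. If $i\in\Z^D$ reduces to $h\in G$, then
\[
X_c(i)=\begin{cases}c(h)+\lfloor i_l/n_l\rfloor^{(j)}&\text{if }h\in B_{l,j},\\ c(h)&\text{if $h$ lies in no block.}\end{cases}
\]
\end{definition}

The stream has period $Mn_l$ in direction $l$. Consider its window that starts at $(r_ln_l+g_l)_l$, where $g_l\in[n_l]$ and $r_l\in[M]$. We call $g$ the \emph{phase} and $r$ the \emph{round} of this window. The window equals
\begin{equation}\label{eq:window}
T_g(c+\tau_{g,r}),
\end{equation}
where $\tau_{g,r}$ vanishes outside the blocks, and on $B_{l,j}$ it is $r_l^{(j)}$ if $h_l\geq g_l$ and $(r_l+1)^{(j)}$ if $h_l<g_l$. A carry into digit $j$ depends only on the lower digits. Hence
\begin{equation}\label{eq:tri}
\tau_{g,r}=r_l^{(j)}+\beta\quad\text{on }B_{l,j},
\end{equation}
where the word $\beta$ depends only on $g$ and on $r_l^{(0)},\dots,r_l^{(j-1)}$.

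\begin{IEEEproof}[Proof of Theorem~\ref{th:md}]
Take $k=\lceil\frac12\log_qN\rceil$ and $b=\lceil N^{9/20}\rceil$. Let $Z$ be the union of the blocks, let $z=|Z|=Dkb$, and let $c^\circ$ denote $c$ with its symbols on $Z$ replaced by zeros. Let $\Psi$ consist of the words $c$ such that $c^\circ\in\Omega(-2z-2R)$ and the restriction of $c$ to every block lies in $\Lambda(-2R)$.

These conditions involve disjoint sets of positions, and by (A1) the first one implies $c\in\Omega(-4z-2R)$. Since $z+R=o(\sqrt{N/\log N})$ and $k(R+1)=o(\sqrt b)$, Lemma~\ref{lem:anchor} and \eqref{eq:lambda} give
\[
\mu(\Psi)\leq\frac{1+o(1)}{NM^D}.
\]
By \eqref{eq:avg}, there is an optimal covering code $C$ for which $S=C\cap\Psi$ has size at most $(1+o(1))K_q(N,R)/(NM^D)$.

We claim that the windows of the streams $X_c$, $c\in S$, cover every word $x$. By (A2), write $x=T_gy$ with $y\in\Omega(0)$. By \eqref{eq:tri} and (B2), we can choose the digits of each $r_l$ in turn, from the least significant one, so that $y-\tau_{g,r}$ lies in $\Lambda(0)$ on every block. Let $c\in C$ be within distance $R$ of $y-\tau_{g,r}$. Then $c$ lies in $\Lambda(-2R)$ on every block by (B1), and $\dist(c^\circ,y)\leq z+R$. Thus $c\in S$, and the window \eqref{eq:window} is within distance $R$ of $x$.

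All windows of $X_c$ occur in its restriction to $\prod_l[(M+1)n_l]$. Since $M\to\infty$ and $M=o(N)$, the number of disjoint patches of this shape that fit in the given box is at least
\[
\prod_l\left\lfloor\frac{a_l}{(M+1)n_l}\right\rfloor=(1-o(1))\frac{a_1\cdots a_D}{NM^D}.
\]
All error terms are uniform in $R$ and in the side lengths, so this is at least $|S|$ for a suitable $\epsilon_N\to0$. Place one patch for each $c\in S$ and fill the remaining cells arbitrarily.
\end{IEEEproof}

\section{Robust Positioning Sequences}\label{sec:rps}
We now return to one dimension and prove the packing counterpart of Theorem~\ref{th:cov}.

\begin{theorem}\label{th:rps}
If $1\leq d\leq n^{1/12}$, then
\[
(1-o(1))\,q^{-d}A_q(n,d)\leq P_q(n,d)\leq A_q(n,d).
\]
\end{theorem}

We begin with an overview. The streams of suitable codewords already have distant windows. The difficulty is to join them, since a window that crosses a junction may come close to some other window. We therefore reserve $d$ positions, called the \emph{gate}, on which all our codewords are zero. This is the only loss. A stream is entered and left at the gate through a run of ones, which separates the junction windows from all ordinary windows. A long counter makes junctions so rare that the local lemma separates the junction windows from each other.

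Let $m=200(d+\lceil\ln n\rceil)$ and $b=\lceil n^{3/8}\rceil$, and let $k$ be the least integer such that
\begin{equation}\label{eq:M}
M=q^k\geq n^3q^{2m}V(n,d).
\end{equation}
Then $k=O(d\log n)$. The gate is $[d]$, and the $k$ blocks are chosen among the odd integers in $[n]\setminus[d]$. Let $Z$ be the union of the gate and the blocks, let $z=|Z|$, and define $c^\circ$ as before. Let $\Psi$ be the set of words $c\in\Sigma^n$ that satisfy the following conditions.
\begin{enumerate}
\item[(i)] The word $c$ is zero on the gate.
\item[(ii)] Its restriction to every block lies in $\Lambda(5m)$.
\item[(iii)] We have $c^\circ\in\Omega(5m+2z)$.
\item[(iv)] Any $m$ cyclically consecutive positions include at least $d$ positions outside $Z$ at which $c$ differs from $1$.
\end{enumerate}

\begin{lemma}\label{lem:psi}
We have $\mu(\Psi)\geq(1-o(1))\,q^{-d}/(nM)$.
\end{lemma}
\begin{IEEEproof}
Condition (i) has probability $q^{-d}$. Since $km=O(n^{1/6}\log^2n)=o(\sqrt b)$, condition (ii) has probability $(1-o(1))/M$ by \eqref{eq:lambda}. Condition (iii) holds for all $c\in\Omega(5m+4z)$. Since $m+z=O(n^{11/24}\log n)$, it has probability at least $(1-o(1))/n$ by Lemma~\ref{lem:anchor}. Any $m$ cyclically consecutive positions include at least $m/2-d$ positions outside $Z$, so by Chernoff's bound (iv) fails with probability at most $n\cdot n^{-6}$. Finally, (i), (ii), and the conjunction of (iii) and (iv) involve disjoint sets of positions.
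\end{IEEEproof}

By \eqref{eq:avg}, there is a code $S=\{c_1,\dots,c_s\}\subseteq\Psi$ with minimum distance at least $d$ and
\begin{equation}\label{eq:s}
s\geq(1-o(1))\,q^{-d}A_q(n,d)/(nM).
\end{equation}

\begin{lemma}\label{lem:stream}
Let $c,c'\in S$. Consider the window of $X_c$ with phase and round $(g,r)$, and the window of $X_{c'}$ with phase and round $(g',r')$. If $(g,r)\neq(g',r')$, their distance is at least $5m$. If $(g,r)=(g',r')$ and $c\neq c'$, they differ in at least $d$ positions outside the gate.
\end{lemma}
\begin{IEEEproof}
The word $c+\tau_{g,r}$ differs from $c^\circ$ only on $Z$, so it lies in $\Omega(5m)$ by (iii). The same holds for $c'+\tau_{g',r'}$. If $g\neq g'$, the claim follows from \eqref{eq:window} and (A3). If $g=g'$ and $r\neq r'$, let $j$ be the lowest digit in which $r$ and $r'$ differ. On block $j$ the word $\beta$ in \eqref{eq:tri} is the same for both windows, so (ii) and (B3) give distance at least $5m$. If $(g,r)=(g',r')$, the windows differ exactly where $c$ and $c'$ do, and by (i) this is outside the gate.
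\end{IEEEproof}

We now build the sequence. Choose $\rho_1,\dots,\rho_s\in[M]$ and $u_1,\dots,u_{s-1}\in\Sigma^{n-2m}$ uniformly and independently. The \emph{segment} $Y_i$ is the part of $X_{c_i}$ at the positions
\[
\rho_in+d,\ \rho_in+d+1,\ \dots,\ (\rho_i+M-1)n-1.
\]
It starts just after a gate and ends just before a gate. The \emph{link} $U_i$ is the word $1^mu_i1^m$, which has length $n$. Our sequence is
\[
Y_1\,U_1\,Y_2\,U_2\cdots U_{s-1}\,Y_s.
\]

Each window meets at most one segment and at most one link. Its \emph{depth} is the number of its symbols that lie in a link. A window is \emph{ordinary} if its depth is at most $d$, and is a \emph{junction window} otherwise. If a window meets $Y_i$, its \emph{shadow} is the window of $X_{c_i}$ at the same place. We use the following observations.
\begin{enumerate}
\item[(C1)] Fewer than $Mn$ windows meet a given segment, and they are consecutive. Hence their shadows have distinct pairs $(g,r)$.
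\item[(C2)] Let a window have depth $0<j<n$. If it extends to the right of its segment, its shadow has phase $j$, and its link symbols occupy the positions $0,\dots,j-1$ modulo $n$. If it extends to the left, the phase is $d-j$ modulo $n$, and the link symbols occupy $d-j,\dots,d-1$ modulo $n$.
\item[(C3)] If two windows of depth less than $2m$ have shadows with different pairs $(g,r)$, then by Lemma~\ref{lem:stream} their distance is at least $5m-4m\geq d$.
\end{enumerate}

\begin{lemma}\label{lem:ordinary}
For every choice of the $\rho_i$ and $u_i$, an ordinary window is at distance at least $d$ from every other window.
\end{lemma}
\begin{IEEEproof}
Let $y$ be ordinary. By (C2), it agrees with its shadow outside the gate. Let $y'$ be another window, and let $j$ be its depth.

If $j\geq m$, then $y'$ contains $1^m$. By (iv), $y$ has at least $d$ symbols different from $1$ in the same places.

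If $j<m$, then by (C3) we may assume that the two shadows have the same pair $(g,r)$. By (C1) they come from different codewords. If $j\leq d$, both windows agree with their shadows outside the gate, and Lemma~\ref{lem:stream} applies. If $d<j<m$, then (C2) gives $g\notin\{0,\dots,d\}$. An ordinary window of positive depth has its phase in this set, so $y$ has depth zero. Thus $y$ shows $0^d$ on the gate, while $y'$ shows $1^d$ in the same places.\end{IEEEproof}

\begin{lemma}\label{lem:junction}
For large $n$, with positive probability any two junction windows are at distance at least $d$.
\end{lemma}
\begin{IEEEproof}
The places of the segments and links do not depend on the random choices. A junction window is determined by the word $u_i$ of its link and by the number $\rho_{i'}$ of the segment that it meets, if there is one. Call two junction windows \emph{related} if they meet the same link or the same segment. For each pair of junction windows, the bad event is that their distance is less than $d$. Fix a junction window $y$. We bound the total probability of the bad events that involve it.

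\emph{Related windows.} At most $3n$ windows $y'$ are related to $y$. Suppose first that both $y$ and $y'$ have depth less than $2m$. If they meet the same segment, then (C1) and (C3) exclude the bad event. Otherwise they lie on opposite sides of one link. By (C2), one phase is then in $(d,2m)$ and the other is in $(n-2m,n)$, so (C3) applies again.

Suppose next that one of the two windows has depth at least $2m$. It contains at least $m$ symbols of some $u_i$. Each of these is compared with the symbol $t$ places away in the sequence, for a fixed $t\neq0$. Condition on all the other variables, and reveal $u_i$ from right to left if $t>0$ and from left to right if $t<0$. Each of these symbols is then revealed after the symbol it is compared with, and differs from it with conditional probability at least $1/2$. By Chernoff's bound, the bad event has probability at most $n^{-6}$.

\emph{Unrelated windows.} These are independent of $y$. Fix one of the fewer than $2n$ places that a junction window can have relative to its link, and let $y_i$ be the window in that place at $U_i$. We claim that for every $w\in\Sigma^n$,
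\begin{equation}\label{eq:spread}
\sum_i\Pr(y_i=w)\leq q^{2m}/M.
\end{equation}
Say that $y_i$ has $\sigma$ symbols in a segment and $f$ symbols in $u_i$, so that $n-\sigma-f\leq2m$. Suppose $\sigma>0$. As the segment and the value of its variable $\rho$ vary, the shadows of the $y_i$ are distinct words by Lemma~\ref{lem:stream}. At most $q^{n-\sigma}$ of them agree with $w$ in the $\sigma$ relevant positions. Each value of $\rho$ has probability $1/M$, and $u_i$ matches $w$ with probability $q^{-f}$. The sum is therefore at most $q^{n-\sigma-f}/M$. If $\sigma=0$, the same bound holds because Lemma~\ref{lem:stream} implies $sM\leq q^n$. This proves \eqref{eq:spread}.

Now condition on $y$, and sum \eqref{eq:spread} over all relative places and all $w$ within distance $d$ of $y$. By \eqref{eq:M}, the unrelated windows contribute at most $2nV(n,d)q^{2m}/M\leq2n^{-2}$.

Altogether, the bad events that involve $y$ have total probability at most $3n^{-2}$. Each variable is used by at most $2n$ junction windows, so the bad events that use it have total probability at most $6/n$. Each bad event uses at most four variables, and Lemma~\ref{lem:lll} applies.
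\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:rps}]
By Lemmas~\ref{lem:ordinary} and~\ref{lem:junction}, some choice of the variables gives an $(n,d)$-positioning sequence. It has at least $s((M-1)n-d)-n=(1-o(1))sMn$ windows, and \eqref{eq:s} gives the lower bound. The upper bound was noted in Section~\ref{sec:pre}.
\end{IEEEproof}

For fixed $d$, BCH codes and the sphere-packing bound give $n-\log A_2(n,d)=\lfloor(d-1)/2\rfloor\log n+O(1)$. For fixed $q$ and $d\geq4$, Yekhanin \cite{Yek26} proved that $n-\log_qA_q(n,d)\leq(d-3)\log_qn+O(\sqrt{\log n})$, which matches the sphere-packing bound to first order when $d=4,5$. We obtain the following.

\begin{corollary}
For fixed $d$, the optimal redundancy of binary $(n,d)$-positioning sequences is $\lfloor(d-1)/2\rfloor\log n+O(1)$. Over every fixed alphabet, the optimal redundancy is $(1+o(1))\log_qn$ for $d=4$ and $(2+o(1))\log_qn$ for $d=5$.
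\end{corollary}

\section{Conclusion}\label{sec:conc}
We compared codes formed by the windows of one sequence with unrestricted block codes. For covering, the two are asymptotically equal in size, in every dimension. For error correction with fixed distance, they differ by at most a constant factor.

Several questions remain. We do not know whether the factor $q^{-d}$ in Theorem~\ref{th:rps} can be removed, or whether that theorem extends to arrays. Our proofs show existence only, and it would be useful to reach the same redundancy with an efficient locating algorithm. It would also be interesting to treat larger radii, such as $R$ linear in $n$, where Lemma~\ref{lem:anchor} no longer applies.

\end{document}
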